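\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\res}{\upharpoonright}
\newcommand{\mysec}[2]{\section*{\centering\normalsize\sc \S #1. #2}}
\newcommand{\thm}[2]{\medskip\noindent{\sc #1}\ {\it #2}\par\medskip}
\newcommand{\rem}[1]{\medskip\noindent{\it #1}\ }

\title{\bf\normalsize GROUPS THAT DO NOT EMBED IN THE SYMMETRIC GROUP\\
MODULO FINITE PERMUTATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer a question of F. Clare in ZFC: For every infinite cardinal
$\kappa$ there is a solvable group of cardinality $\kappa^+$ that does
not embed in $\Sym(\kappa)/\Fin(\kappa)$. In particular, even under the
continuum hypothesis, $\Sym(\omega)/\Fin(\omega)$ is not universal for
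groups of size continuum.
\end{abstract}

\mysec{1}{Introduction}

In \cite{mckenzie}, R. McKenzie showed that $\Sym(\kappa)$ does not
contain every group of its own cardinality $2^\kappa$. Let
$\Fin(\kappa)$ be the subgroup of permutations of finite support, and put
$$
S(\kappa)=\Sym(\kappa)/\Fin(\kappa).
$$
For $\kappa=\omega$ this quotient has many more subgroups than
$\Sym(\omega)$, among them McKenzie's example. Clare \cite{clare} raised
the question whether passing to the quotient gives a universal group. In
the formulation of Cornulier \cite{cornulier}: does every group of
cardinality $2^\kappa$ embed in $S(\kappa)$, in particular when
$\kappa=\omega$? A negative answer is known to be consistent (see
\cite{fh} and the history in \cite{cornulier}), and Cornulier records as
an open problem whether it is a theorem of ZFC.

We prove that it is:

\thm{Theorem 1.}{For every infinite cardinal $\kappa$ there is a solvable
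group of cardinality $\kappa^+$ and derived length at most $3$ that does
not embed in $S(\kappa)$.}

A direct product with a group of size $2^\kappa$ then answers Clare's
question. If $\kappa^{\aleph_0}=\kappa$, then $S(\kappa)$ embeds in
$\Sym(\kappa)$ and McKenzie's theorem suffices. The new cases are those
with $\kappa^{\aleph_0}>\kappa$, above all $\kappa=\omega$. There both
bounds are sharp, since all countable groups and all metabelian groups of
size $\aleph_1$ embed in $S(\omega)$.

We also find a familiar counterexample: the unitary group of $\ell^2$ has
no non-trivial homomorphism to $S(\omega)$. Further, let
$\Sym_{<\lambda}(\kappa)$ consist of the permutations moving fewer than
$\lambda$ points. Assuming $V=L$, we determine for all
$\omega\leq\lambda\leq\kappa$ whether $\Sym(\kappa)/\Sym_{<\lambda}(\kappa)$
is universal.

The embedding in 2.3 comes from Davies' theorem \cite{davies} on sums of
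rectangular functions, as treated by T\"ornquist and Weiss \cite{tw}. One
half of their argument is an induction of length $\omega_1$, which
succeeds because every pair is allowed its own finite exceptional set. In
the other half each real receives a finite code from a small set, and a
rank computation shows that the coding is finite-to-one. A homomorphism
to $S(\omega)$ also allows every pair a finite exceptional set, so the
first half produces embeddings. We show that finite codes become
available, resembling those of the second half, once the group is made to commute
with a suitable finitely presented group.

Several ingredients are due to others. Lemma 3.1 is McKenzie's theorem,
and its proof is a rank version of Churkin's argument, reproduced in
\cite{monod}. Studying a homomorphism to $S(\kappa)$ through the orbits
of lifted generators is a method developed in \cite{cornulier}, and Lemma
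3.2 is close to the results there on near automorphism groups. The
finitely presented group we use is due to Abels \cite{abels}.

\bigskip

{\it Organization}: \S 2 contains the positive results, among them an
embedding theorem for $\Sym(\kappa)/\Sym_{<\kappa}(\kappa)$ with $\kappa$
uncountable (Theorem 2).

In \S 3 we establish the obstruction (Theorem 3) and deduce Theorem 1.
This uses nothing from \S 2 except the definition of the groups $M_f$. We
then treat the unitary group, the other quotients, and a related question
of de Bruijn, and show that Theorem 2 can fail at $\aleph_\omega$ without
its square hypothesis (Theorem 4).

\mysec{2}{Embeddings by induction}

The support of a permutation is the set of points it moves. A
\emph{lift} of an element of a quotient of $\Sym(\kappa)$ is a
permutation representing it. Write
$$
Q(\kappa)=\Sym(\kappa)/\Sym_{<\kappa}(\kappa),
$$
so that $Q(\omega)=S(\omega)$.

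\thm{Theorem 2.}{Let $\kappa$ be uncountable, and suppose that $\kappa$
is regular or that $\square_\kappa$ holds. Then every group of
cardinality at most $\kappa^+$ embeds in $Q(\kappa)$.}

The regular case may well be known. We include it because it shows that
$\omega$ is the only exception among regular cardinals.

Call a homomorphism $\varphi:H\to Q(\kappa)$ \emph{free} if for each
$h\neq1$ the lifts of $\varphi(h)$ have fewer than $\kappa$ fixed points.
A free homomorphism is injective. Freeness is the side condition that
leaves room to continue the induction, as almost disjointness does in
\cite[\S 2]{tw}.

\thm{2.1. Lemma.}{Let $H\leq K$, and let $H$ act freely on $X$ with
$\theta$ orbits, where $\theta\geq|K|+\aleph_0$. Then the action extends
to a free action of $K$ on $X$.}

\begin{proof}
The free $K$-set $K\times\theta$ has $[K:H]\cdot\theta=\theta$ orbits
under $H$. Hence it is isomorphic to $X$ as an $H$-set.
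\end{proof}

\thm{2.2. Lemma.}{Let $\kappa$ be regular and uncountable, and let
$H\leq K$ with $|K|\leq\kappa$. Every free homomorphism
$\varphi:H\to Q(\kappa)$ extends to a free homomorphism $K\to Q(\kappa)$.}

\begin{proof}
Write $K$ as a continuous increasing union of subgroups $K_\delta$,
$\delta<\kappa$, of size less than $\kappa$, and put
$H_\delta=H\cap K_\delta$. Choose a lift $\tilde h$ of each $\varphi(h)$.
Since $\kappa$ is regular and uncountable, there is a club
$C\subseteq\kappa$ such that for $\delta\in C$ and $g,h\in H_\delta$:
\begin{enumerate}
\item[(a)] $\tilde h[\delta]=\delta$;
\item[(b)] $\tilde g\tilde h$ and $\widetilde{gh}$ agree on
$\kappa\setminus\delta$;
\item[(c)] if $h\neq1$ then $\tilde h$ has no fixed point in
$\kappa\setminus\delta$.
\end{enumerate}
Thus $H_\delta$ acts freely on $\kappa\setminus\delta$, necessarily with
$\kappa$ orbits. It preserves $[\delta,\delta')$ whenever
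$\delta<\delta'$ are in $C$. Passing to a smaller club, we may assume
that for consecutive $\delta<\delta'$ in $C$ this interval contains at
least $|K_\delta|+\aleph_0$ orbits. Lemma 2.1 extends the action on the
interval to a free action of $K_\delta$.

Let $k\in K$ act in this way on each such interval $[\delta,\delta')$
with $k\in K_\delta$, and as the identity on the remaining, bounded, part
of $\kappa$. Modulo bounded sets this is a free homomorphism extending
$\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
We may assume that the given group $G$ has size $\kappa^+$. If $\kappa$
is regular, write $G$ as a continuous increasing union of subgroups of
size at most $\kappa$, beginning with the trivial one. Apply Lemma 2.2 at
successor steps and take unions at limits.

Suppose $\kappa$ is singular. By \cite[Chapter 7]{todorcevic},
$\square_\kappa$ yields a function $\rho:[\kappa^+]^2\to\kappa$ such that
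for $\alpha<\beta<\gamma$ and $\nu<\kappa$,
\begin{gather*}
\rho(\alpha,\gamma)\leq\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\},\qquad
\rho(\alpha,\beta)\leq\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\},\\
|\{\xi<\alpha:\rho(\xi,\alpha)\leq\nu\}|\leq|\nu|+\aleph_0.
\end{gather*}
Let $\nu_i$, $i<\cf\kappa$, be an increasing sequence of infinite
cardinals cofinal in $\kappa$. Partition $\kappa$ into sets $X_i$ of size
$\nu_i^+$. Write $\xi<_i\alpha$ if $\xi<\alpha$ and
$\rho(\xi,\alpha)\leq\nu_i$. By the first two inequalities, $<_i$ is a
tree order.

List $G$ without repetition as $g_\alpha$, $\alpha<\kappa^+$, and put
$G_{\alpha,i}=\langle g_\xi:\xi\leq_i\alpha\rangle$. This group has size
at most $\nu_i$. By recursion on $\alpha$, choose a free action of
$G_{\alpha,i}$ on $X_i$ that extends the actions of the groups
$G_{\xi,i}$, $\xi<_i\alpha$. This is possible by Lemma 2.1, since the
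earlier actions form a chain whose union is a free action with $\nu_i^+$
orbits.

Let $\tilde g_\alpha$ act on each $X_i$ as $g_\alpha$ does in the action
of $G_{\alpha,i}$. If $g_\alpha\neq1$, it has no fixed point. If
$g_\alpha g_\beta=g_\gamma$, choose $\eta$ and $i_0$ with
$\alpha,\beta,\gamma<_{i_0}\eta$. For $i\geq i_0$ all three elements act
on $X_i$ through $G_{\eta,i}$. So
$\tilde g_\alpha\tilde g_\beta=\tilde g_\gamma$ outside
$\bigcup_{i<i_0}X_i$, a set of size less than $\kappa$.
\end{proof}

\rem{Definition.} Let $f:I\times I\to\F_2$, and extend $f$ bilinearly to
the $\F_2$-vector space $W$ with basis $e_i$, $i\in I$. The group $M_f$
is the set $W\times W\times\F_2$ with the product
$$
(u,v,t)(u',v',t')=(u+u',\ v+v',\ t+t'+f(u,v')).
$$
Put $a_i=(e_i,0,0)$, $b_i=(0,e_i,0)$ and $d=(0,0,1)$. Then $d$ is central
of order $2$, the quotient by $\langle d\rangle$ is abelian, and
\begin{equation}\label{comm}
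[(u,0,0),(0,v,0)]=d^{f(u,v)}.
\end{equation}
When $f$ is the identity matrix we write $M(I)$. This is McKenzie's group.

\rem{2.3. Davies' induction at $\omega$.} If $|I|=\aleph_1$, then every
$M_f$ embeds in $S(\omega)$. The induction in \cite[2.1--2.2]{tw} uses CH
only to order the index set in type $\omega_1$, and uses only ring
operations on the values. Over $\F_2$ it gives $g_i,h_j\in\F_2^\omega$,
with infinite and pairwise almost disjoint supports, such that
$$
f(i,j)=\sum_{l<\omega}g_i(l)h_j(l).
$$
Extend $e_i\mapsto g_i$ and $e_j\mapsto h_j$ to linear maps $g,h$ on $W$.
These are injective. Then
$$
(u,v,t)\mapsto\big((g(u)\res n,\ h(v)\res n,\ t)\big)_{n<\omega}
$$
embeds $M_f$ in $\prod_nM(n)/\bigoplus_nM(n)$, because the partial sums
above are eventually constant. Letting each finite group $M(n)$ act on
itself by translation embeds this reduced product in $S(\omega)$.

\rem{Remark.} Standard model theory gives more. The subgroup
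$R=\prod_n\Sym(n!)/\bigoplus_n\Sym(n!)$ of $S(\omega)$ contains every
finite group, and it is $\aleph_1$-saturated \cite{jo}. Suppose
$|G|\leq\aleph_1$ and all finitely generated subgroups of $G$ are
residually finite. By compactness $G$ embeds in a group of size at most
$\aleph_1$ elementarily equivalent to $R$, and hence in $R$. By Hall's
theorem \cite{hall} this applies to metabelian groups. So for
$\kappa=\omega$ the derived length in Theorem 1 cannot be lowered.

\mysec{3}{An obstruction}

Theorem 1 will be derived from the following statement about commuting
subgroups of $S(\kappa)$.

\thm{Theorem 3.}{Let $\kappa$ be infinite. Suppose that
\begin{enumerate}
\item[\rm(1)] $\Gamma$ is a finitely presented group, and $c\in\Gamma$
lies in every subgroup of finite index;
\item[\rm(2)] $K$ is a group, and $d\in K$ lies in every subgroup of
index at most $\kappa$.
\end{enumerate}
If $\varphi:\Gamma\times K\to S(\kappa)$ is a homomorphism, then lifts of
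$\varphi(c)$ and $\varphi(d)$ have almost disjoint supports. In
particular, if $\varphi(c)=\varphi(d)$ then this element is trivial.}

We need two lemmas. The first provides groups satisfying (2), and the
second provides the finite codes.

\thm{3.1. Lemma {\rm(McKenzie)}.}{If $|I|>\kappa$, then $d$ lies in every
subgroup of $M(I)$ of index at most $\kappa$.}

\begin{proof}
Let $H\leq M(I)$ with $d\notin H$, and let $f$ be the identity matrix on
$I$. It suffices to show that the map $i\mapsto(a_iH,b_iH)$ is
finite-to-one.

Let $J$ be a fibre, and let $i,i',j,j'\in J$. Then $a_{i'}^{-1}a_i$ and
$b_{j'}^{-1}b_j$ lie in $H$, and so does their commutator. Since
$d\notin H$, equation \eqref{comm} gives
$$
f(i,j)=\big(f(i,j')+f(i',j')\big)+f(i',j).
$$
Fixing $i'$ and $j'$, we see that $f\res J\times J$ is the sum of a
function of $i$ and a function of $j$. So it has rank at most $2$. As it
is an identity matrix, $|J|\leq2$.
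\end{proof}

\thm{3.2. Lemma.}{Let $T\subseteq\Sym(\kappa)$ be finite and closed under
inverses, and let $A$ be an orbit of $\langle T\rangle$. Let $Z$ be the
centralizer in $S(\kappa)$ of the image of $T$. Then
$$
Z_A=\{z\in Z:\text{a lift of $z$ moves only finitely many points of $A$}\}
$$
is a subgroup of $Z$ of index at most $\kappa$.}

\begin{proof}
The condition does not depend on the lift. It defines a subgroup, because
$\supp(gh^{-1})\subseteq\supp g\cup\supp h$.

For $z\in Z$ choose a lift $\tilde z$ and a finite non-empty
$E\subseteq A$ such that
$$
\tilde z(sx)=s\tilde z(x)\qquad\text{for all }s\in T\text{ and }x\in A\setminus E.
$$
Put $E'=E\cup\bigcup_{s\in T}s[E]$, and call $(E,\tilde z\res E')$ the
\emph{code} of $z$. There are at most $\kappa$ codes.

Suppose that $z$ and $w$ have the same code. We show that
$\tilde z(x)=\tilde w(x)$ for all $x\in A$, by induction on the distance
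from $x$ to $E'$ in the connected graph on $A$ with edges $\{y,sy\}$,
$s\in T$. For $x\in E'$ this is given. Otherwise $x=sy$ with $s\in T$ and
$y$ closer to $E'$. Here $y\notin E$, since $x\notin E'$. Therefore
$$
\tilde z(x)=s\tilde z(y)=s\tilde w(y)=\tilde w(x).
$$
It follows that $w^{-1}z\in Z_A$. So the code of $z$ determines the coset
$zZ_A$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Fix a finite presentation of $\Gamma$, with generators
$\gamma_1,\ldots,\gamma_r$. Let $s_l$ be a lift of $\varphi(\gamma_l)$,
and put $T=\{s_1^{\pm1},\ldots,s_r^{\pm1}\}$. Write $c$ as a word in the
generators, and let $\tilde c$ be the same word in the $s_l$. Let
$\tilde d$ be a lift of $\varphi(d)$. It is enough to show that
$\supp\tilde c\cap\supp\tilde d$ is finite.

In the notation of Lemma 3.2 we have $\varphi[K]\subseteq Z$. For each
orbit $A$ of $\langle T\rangle$, the subgroup
$K\cap\varphi^{-1}[Z_A]$ has index at most $\kappa$ in $K$. By (2) it
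contains $d$. Hence
\begin{equation}\label{finite}
A\cap\supp\tilde d\text{ is finite for every orbit }A.
\end{equation}

Let $F$ be the union of the supports of the defining relators, evaluated
at the $s_l$, and of the sets $\{x:\tilde dsx\neq s\tilde dx\}$ for
$s\in T$. This is a finite union of finite sets. So only finitely many
orbits meet $F$. By \eqref{finite}, together they contain only finitely
many points of $\supp\tilde d$.

Now let $A$ be an orbit disjoint from $F$. Then
$\gamma_l\mapsto s_l\res A$ defines a transitive action of $\Gamma$ on
$A$, in which $c$ acts as $\tilde c$. Moreover $\tilde dsx=s\tilde dx$
for all $x\in A$ and $s\in T$.

Case 1: $A$ is finite. Then the point stabilizers have finite index in
$\Gamma$. By (1), $\tilde c$ is the identity on $A$.

Case 2: $A$ is infinite. By \eqref{finite}, $\tilde d$ fixes a point of
$A$. Its fixed points in $A$ form a $T$-invariant set, so $\tilde d$ is
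the identity on $A$.

In both cases $A$ is disjoint from $\supp\tilde c\cap\supp\tilde d$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Abels \cite{abels} proved that the group $B$ of all matrices
$$
\begin{pmatrix}
1&*&*&*\\
0&2^m&*&*\\
0&0&2^n&*\\
0&0&0&1
\end{pmatrix},\qquad m,n\in\Z,\quad *\in\Z[1/2],
$$
is finitely presented. Its commutator subgroup consists of unitriangular
$4\times4$ matrices, so $B$ has derived length at most $3$. The matrices
that differ from the identity only in the upper right corner form a
central copy of $\Z[1/2]$.

Let $\Gamma$ be the quotient of $B$ by the cyclic subgroup $\Z$ of this
copy. Then $\Gamma$ is finitely presented, and its centre contains the
divisible group $\Z[1/2]/\Z$. A divisible group has trivial image in
every finite group. Hence the central involution $c=\frac12+\Z$ lies in
every subgroup of $\Gamma$ of finite index.

Now let
$$
G=\big(\Gamma\times M(\kappa^+)\big)\big/\langle(c,d)\rangle.
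$$
This group has cardinality $\kappa^+$ and derived length at most $3$. The
subgroup $\langle(c,d)\rangle$ has order $2$, so $c$ and $d$ have the
same non-trivial image in $G$. By Lemma 3.1 and Theorem 3, every
homomorphism $G\to S(\kappa)$ sends that element to the identity.
\end{proof}

\rem{Remark.} Every infinite group embeds in a simple group of the same
cardinality. So there is a simple group of size $\kappa^+$ with no
non-trivial homomorphism to $S(\kappa)$.

\medskip

Hypothesis (2) of Theorem 3 can also come from automatic continuity.

\thm{3.3. Corollary.}{Every homomorphism from the unitary group $U$ of
$\ell^2$ to $S(\omega)$ is trivial.}

\begin{proof}
By Tsankov's theorem \cite{tsankov}, every homomorphism from $U$, with
the strong operator topology, to a separable topological group is
continuous. Since $U$ is connected, it has no proper subgroup of
countable index. Thus (2) holds for $K=U$, $d=-1$ and $\kappa=\omega$.

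Take $\Gamma$ and $c$ from the last proof. Let $\pi$ be the restriction
of the left regular representation of $\Gamma$ to the $(-1)$-eigenspace
$\mathcal H$ of $c$. Let $(\gamma,u)\in\Gamma\times U$ act on
$(\mathcal H\otimes\ell^2)\oplus\ell^2\cong\ell^2$ as
$(\pi(\gamma)\otimes u)\oplus1$. Both $c$ and $d$ act as
$\sigma=(-1)\oplus1$. By Theorem 3, any homomorphism $U\to S(\omega)$
kills $\sigma$. It therefore kills every symmetry (self-adjoint unitary)
whose two eigenspaces are infinite-dimensional, as these are conjugate to
$\sigma$.

Every symmetry $s$ is a product of two such symmetries. Indeed, split an
infinite-dimensional eigenspace of $s$ into two infinite-dimensional
orthogonal parts, let $t$ be $-1$ on one part and $1$ on its orthogonal
complement, and write $s=(st)t$. Finally, every unitary on $\ell^2$ is a
product of four symmetries \cite{hk}.
\end{proof}

The same counting settles the remaining quotients in $L$.

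\thm{3.4. Corollary.}{Assume $V=L$, and let
$\omega\leq\lambda\leq\kappa$. Every group of cardinality $2^\kappa$
embeds in $\Sym(\kappa)/\Sym_{<\lambda}(\kappa)$ if and only if
$\lambda=\kappa>\omega$.}

\begin{proof}
GCH and $\square_\kappa$ hold in $L$, so Theorems 1 and 2 cover the case
$\lambda=\kappa$.

Let $\lambda<\kappa$, and suppose $M(\kappa^+)$ embeds in the quotient.
Choose lifts $\tilde a_i,\tilde b_i,\tilde d$, and put $D=\supp\tilde d$.
Then $|D|\geq\lambda$. We choose sets $D_i\subseteq D$ of size $\lambda$
so that the triples
$$
(D_i,\ \tilde a_i\res D_i,\ \tilde b_i\res D_i),\qquad i<\kappa^+,
$$
take at most $\kappa$ values.

If $\cf\kappa>\lambda$, then $\kappa^\lambda=\kappa$ and any choice
works. Otherwise $\kappa$ is a singular strong limit cardinal. If
$|D|<\kappa$, choose $D_i$ so that $\tilde a_i$ and $\tilde b_i$ map it
into $D$. This is possible because they commute with $\tilde d$ outside a
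set of size less than $\lambda$. If $|D|=\kappa$, choose $D_i$ so that
$D_i\cup\tilde a_i[D_i]\cup\tilde b_i[D_i]$ is bounded in $\kappa$. This
is possible because $\cf\kappa\leq\lambda<|D|$.

Some distinct $i,j,k$ now have the same triple. Then
$\tilde a_j^{-1}\tilde a_i$ and $\tilde b_k^{-1}\tilde b_i$ fix $D_i$
pointwise, and so does their commutator. By \eqref{comm} this commutator
differs from $\tilde d$ at fewer than $\lambda$ points. But $\tilde d$
moves every point of $D_i$, a contradiction.
\end{proof}

De Bruijn \cite{debruijn} asked whether $S(\kappa)$ embeds in
$\Sym(\kappa)$. The discussion in \cite{cornulier} leaves, under GCH, the
uncountable cardinals of countable cofinality. McKenzie's counting,
applied to an almost disjoint family, covers these too.

\thm{3.5. Proposition.}{$S(\kappa)$ embeds in $\Sym(\kappa)$ if and only
if $\kappa^{\aleph_0}=\kappa$.}

\begin{proof}
A permutation of infinite support moves some countably infinite set off
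itself. So $S(\kappa)$ acts faithfully on the countable subsets of
$\kappa$ modulo finite sets. This gives the known direction.

Suppose $\kappa^{\aleph_0}>\kappa$. The branches of the tree
$\kappa^{<\omega}$ yield pairwise almost disjoint, countably infinite
sets $A_i\subseteq\kappa$, $i<\kappa^+$. Choose $u_i,v_i\in S(\kappa)$,
with lifts supported in $A_i$, such that $[u_i,v_i]\neq1$. Elements with
different indices commute.

If $S(\kappa)$ acts faithfully on $\kappa$, let $x_i$ be a point moved by
$[u_i,v_i]$. Some distinct $i,j,k$ have the same triple
$(x_i,u_ix_i,v_ix_i)$. Then $[u_j^{-1}u_i,v_k^{-1}v_i]=[u_i,v_i]$ fixes
$x_i$, a contradiction.
\end{proof}

Finally, some hypothesis is needed for singular $\kappa$ in Theorem 2.
Chang's conjecture for $\aleph_\omega$ says that every structure on
$\aleph_{\omega+1}$ in a countable language has an elementary
substructure of size $\aleph_1$ whose intersection with $\aleph_\omega$
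is countable. It is consistent with GCH, relative to large cardinals
\cite{lms}.

\thm{Theorem 4.}{Assume GCH and Chang's conjecture for $\aleph_\omega$.
Then some nilpotent group of cardinality $\aleph_{\omega+1}$ does not
embed in $Q(\aleph_\omega)$.}

\begin{proof}
Let $I=\aleph_{\omega+1}$. Since $|I|^{\aleph_1}=|I|$, there is
$f:I\times I\to\F_2$ such that every subset of $I$ of size at most
$\aleph_1$ has the form $\{i:f(i,j)=1\}$. Suppose $M_f$ embeds in
$Q(\aleph_\omega)$, and choose lifts $\tilde a_i,\tilde b_j,\tilde d$.

Let $p_n(i)$ be the intersection of the graph of $\tilde a_i$ with
$\omega_n\times\omega_n$. By GCH the functions $p_n$ together take at
most $\aleph_\omega$ values. Chang's conjecture therefore gives
$J\subseteq I$ of size $\aleph_1$ on which they take countably many
values. Their fibres generate a second countable topology on $J$.

For $j\in I$ and $k<\omega$, let $F_{j,k}$ be the set of $i\in J$ for
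which $\tilde a_i\tilde b_j$ and $\tilde d\tilde b_j\tilde a_i$ differ at
no more than $\aleph_k$ points. This set is closed. Indeed, let
$i\in J\setminus F_{j,k}$. For some $n$ there are $\aleph_{k+1}$ points
$x$ of disagreement with
$$
x,\ \tilde b_jx,\ \tilde a_ix,\ \tilde a_i\tilde b_jx<\omega_n.
$$
These are also points of disagreement for every $i'$ with
$p_n(i')=p_n(i)$.

By \eqref{comm} and injectivity,
$\{i\in J:f(i,j)=1\}=\bigcup_kF_{j,k}$. Thus every subset of $J$ is
$F_\sigma$. This gives $2^{\aleph_1}\leq2^{\aleph_0}$, contrary to GCH.
\end{proof}

\rem{Question 1.} Does the conclusion of Theorem 2 hold in ZFC for
singular cardinals of uncountable cofinality?

\rem{Question 2.} Does the group of orientation-preserving homeomorphisms
of the circle have a non-trivial homomorphism to $S(\omega)$?

\end{document}
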